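# A short proof that Minimum Shared Edges is NP-hard on subgraphs of grids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fluschnik, Hatzel, Härtlein, Molter and Seidler proved that Minimum Shared Edges is NP-hard on subgraphs of grids. We give a short, self-contained proof. Our graph is a union of straight segments, all edge costs come from stretching the two coordinate axes, and soundness follows from two counting inequalities. The same graph settles the acyclic directed case, and a small change reduces the maximum degree to three.

## 1. Introduction

An edge is *shared* by a family of paths if at least two of the paths contain it. An instance of **Minimum Shared Edges** (MSE) consists of a graph $G$, distinct vertices $s,t$, and integers $p,K$. The question is whether there are $p$ paths from $s$ to $t$, not necessarily distinct, that share at most $K$ edges. The directed version is called DMSE. A *holey grid* is a subgraph of a finite square grid.

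### Previous results

Omran, Sack and Zarrabi-Zadeh [6] introduced DMSE and proved it NP-hard. Fluschnik and Sorge [4] proved MSE NP-hard on planar graphs of maximum degree four, and asked about degree three. Fluschnik, Hatzel, Härtlein, Molter and Seidler then proved the following main theorem and its directed companion [2, Theorems 1 and 2].

**Theorem 1.** *MSE is NP-hard on holey grids. DMSE is NP-hard on acyclic orientations of holey grids.*

Theirs is the only proof we know. It starts from Vertex Cover on graphs of maximum degree three, padded so that the number of vertices is a power of two. It draws a variant of the network of [4] in the grid. The drawing uses rainbow gadgets, nested snake-shaped chains, two binary trees, connecting chains of equal length, and two outer chains. Seven auxiliary quantities balance the costs and keep these pieces apart. The directed statement uses a modified construction.

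### What is new

We prove Theorem 1 in full, using only the NP-hardness of Vertex Cover [5]. There are three simplifications.

1. **Every edge that must not be shared is vertical.** One stretch of the vertical axis makes all these edges too expensive to share. No long chain has to be folded or routed around another, and no trees are needed.
2. **Only one kind of edge has to be counted.** A stretch of the horizontal axis makes certain edges, the *tolls*, dominate all remaining costs. Two inequalities then determine which tolls are shared.
3. **One graph serves both problems.** The paths built from a vertex cover are directed, and the converse argument ignores directions.

We keep the underlying idea of Fluschnik and Sorge [4], also used in [2]: each vertex has a row, the vertices of a cover have heavily loaded rows, and one extra path checks the cover. Making small costs negligible by subdivision also appears in [4]. Our layout is in the style of bar visibility drawings [7]. We use no result from these papers.

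Section 2 is the entire proof of Theorem 1. Section 3 strengthens it to maximum degree three, which answers the question in [4]. For completeness, Section 4 derives the remaining theorem of [2], a kernel lower bound. We do not treat the algorithmic lemmas of [2] on full grids.

## 2. Proof of Theorem 1

Take an instance of Vertex Cover with vertices $[n]=\{1,\dots,n\}$, edges $e_1,\dots,e_m$, and size bound $k$. We may assume $m\ge1$ and $1\le k\le n$. Put
$$M=5n,\qquad p=kM+n+1 .$$

### The graph $H$

Divide the grid columns into consecutive *blocks* $0,1,\dots,m+1$, each with $p+2$ columns. Write $(j,r)$ for the $r$-th column of block $j$. The holey grid $H$ is the union of the following straight segments.

* **Bars.** For $i\in[n]$ and $0\le j\le m$, the bar $B(i,j)$ is the horizontal path at height $2i+j$ from column $(j,1)$ to column $(j+1,p)$. Its edge between blocks $j$ and $j+1$ is its *toll*. The bars with a given $i$ form *lane* $i$, and those with a given $j$ form *layer* $j$.

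* **Rungs.** For $i\in[n]$ and $j\in[m]$, join $B(i,j-1)$ to $B(i,j)$ by a vertical edge in each of the columns $(j,1),\dots,(j,M+1)$. If $i\in e_j$, add a *spare* rung in column $(j,M+2)$. The rungs fit because $M+2\le p$.

* **Poles.** A pole of layer $j$ is a vertical path from $B(1,j)$ to $B(n,j)$, so it meets every bar of that layer.
  * Layer $0$ has $p$ *entry poles*, in columns $(0,1),\dots,(0,p)$.
  * Layer $m$ has $p$ *exit poles*, in columns $(m+1,1),\dots,(m+1,p)$.
  * Each layer $j\in[m]$ has two poles called *lifts*, in columns $(j,p+1)$ and $(j,p+2)$.

Let $s$ be the left end of $B(1,0)$, and let $t$ be the right end of $B(n,m)$.

```
                rungs       lifts
                o--o--o--o--o--o======  B(3,j)
                |  |        |  |
B(3,j-1)  ======o--o--o--o  o  o
                            |  |
                o--o--o--o--o--o======  B(2,j)
                |  |  |     |  |
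B(2,j-1)  ======o--o--o--o  o  o
                            |  |
                o--o--o--o--o--o======  B(1,j)
                |  |  |
B(1,j-1)  ======o--o--o--o
```

*Block $j$ for $n=3$ and $e_j=\{1,2\}$, drawn with fewer columns and rungs. Double lines are tolls.*

Block $j$ meets only layers $j-1$ and $j$, whose heights have opposite parity. Hence the bars are disjoint. A column containing a pole meets only the layer of that pole, so there are no unintended intersections.

Orient all horizontal edges to the right. Orient the vertical edges in the last column of each block downwards, and all other vertical edges upwards. Thus each pair of lifts has one going up and one going down. This orientation is acyclic: a directed cycle would have to stay in one column, where all edges point the same way.

Call a family of $s$–$t$ paths in $H$ *cheap* if it shares no vertical edge and at most $k(m+1)$ tolls.

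### From a cover to paths

**Lemma 2.** *If there is a vertex cover of size at most $k$, then $H$ has a cheap family of $p$ directed paths.*

*Proof.* Take a cover $S$ of size exactly $k$. Assign $M+1$ paths to each lane in $S$ and one path to every other lane. This accounts for $kM+n=p-1$ paths.

The $r$-th of these paths goes right from $s$ and takes the $r$-th entry pole to its lane. It follows that lane, climbing a non-spare rung of its own in each block $j\in[m]$. It then takes the $r$-th exit pole to $B(n,m)$ and goes right to $t$.

For the last path, choose $i_j\in S\cap e_j$ for every $j\in[m]$. The path takes the $p$-th entry pole to lane $i_1$. In block $j$ it climbs the spare rung of lane $i_j$. If $j<m$ and $i_{j+1}\ne i_j$, it then takes the upward or downward lift to lane $i_{j+1}$. It finishes through the $p$-th exit pole.

All these paths are directed, and no vertical edge is used twice. Only tolls of lanes in $S$ are shared, and there are $k(m+1)$ of them. ∎

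### From paths to a cover

**Lemma 3.** *If $H$ has a cheap family of $p$ paths, directed or not, then there is a vertex cover of size $k$.*

*Proof.* For $0\le j\le m$, let $S_j$ be the set of lanes whose toll in layer $j$ is shared.

Fix $j\in[m]$. Every $s$–$t$ path has a subpath that enters block $j$ by a toll of layer $j-1$, stays inside the block, and leaves by a toll of layer $j$. Choose one such *crossing* from each of the $p$ paths. We count the crossings in two ways.

A crossing that enters on lane $i$ must climb a rung of that lane, because $B(i,j-1)$ ends inside the block and meets no other vertical edge there. Rungs are unshared. So at most $M+1$ crossings enter on lane $i$, or at most $M+2$ if $i\in e_j$. If $i\notin S_{j-1}$, at most one does. Therefore
$$p\le n+M|S_{j-1}|+|S_{j-1}\cap e_j|. \tag{1}$$

Next, let $T=S_{j-1}\cap S_j$. The two lifts have $4(n-1)$ edges in total, all unshared, so fewer than $4n$ crossings use a lift edge. Every other crossing enters and leaves on the same lane. A lane in $T$ carries at most $M+2$ such crossings, and a lane outside $T$ carries at most one. Therefore
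$$p\le 4n+n+(M+1)|T|\le M(|T|+1)+n. \tag{2}$$

Since $p=kM+n+1$, inequality (2) gives $|S_{j-1}\cap S_j|\ge k$ for every $j\in[m]$. In particular, each of $S_0,\dots,S_m$ has at least $k$ elements. Their sizes sum to at most $k(m+1)$, so each has exactly $k$ elements. Consecutive sets have $k$ elements in common, so all of them equal a single set $S$.

Inequality (1) now reads $|S\cap e_j|\ge1$. This holds for every $j$, so $S$ is a vertex cover. ∎

### Stretching

Let $L$ be the number of horizontal edges of $H$, and put
$$K=k(m+1)L+L-1 .$$
Obtain $G$ from $H$ by subdividing each toll into $L$ edges and each vertical edge into $K+1$ edges.

The graph $G$ is again a holey grid. Indeed, move each vertex of $H$ with coordinates $(x,y)$ in block $j$ to
$$\bigl(x+j(L-1),\ (K+1)y\bigr),$$
and keep all edges straight. This only widens gaps between consecutive rows and columns. The graph $G$ inherits the acyclic orientation and can be built in polynomial time.

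The $s$–$t$ paths of $G$ correspond exactly to those of $H$. Suppose a family in $H$ shares $v$ vertical edges, $\tau$ tolls and $f$ other edges. Then $0\le f\le L-1$, and the corresponding family in $G$ shares
$$(K+1)v+L\tau+f$$
edges. This is at most $K$ if and only if $v=0$ and $\tau\le k(m+1)$, that is, if and only if the family is cheap.

By Lemmas 2 and 3, $(G,s,t,p,K)$ is a yes-instance exactly when there is a vertex cover of size at most $k$. This holds both with and without the orientation, which proves Theorem 1. ∎

## 3. Maximum degree three

**Corollary 4.** *Both statements of Theorem 1 hold for induced subgraphs of grids with maximum degree three.*

*Proof.* Replace each column of $H$ by $n$ consecutive copies, so that each vertex of a bar becomes a horizontal path on $n$ vertices. Put each rung in the first copy of its column. Put the piece of a pole between lanes $i$ and $i+1$ in copy $i$ if the pole points up, and in copy $n-i$ if it points down. The tolls are still the edges between blocks, and $s,t$ are still the outer ends of their bars.

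Each vertex of a bar now meets at most one vertical edge, so the maximum degree is three. The orientation is still acyclic. In Lemma 2, a path moving along a pole now takes one step to the right between consecutive pieces, on an edge that is not a toll. The proof of Lemma 3 is unchanged. Stretch this graph as before.

Finally, double all coordinates and the budget. This subdivides every edge once and gives an equivalent instance. Any two of its vertices that are adjacent in the grid are the midpoint and an end of a subdivided edge. So the subgraph is induced. ∎

## 4. The kernel lower bound

A *polynomial kernel* is a polynomial-time algorithm that replaces an instance by an equivalent one of size polynomial in the parameter. The following is [2, Theorem 3], which strengthens a result of [3]. We use the two-tree composition of [2], applied to the instances of Section 2.

**Theorem 5.** *Unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$, MSE on planar graphs has no polynomial kernel when parameterised by the sum of the number of paths, the budget, the maximum degree, the diameter and the treewidth.*

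We use the cross-composition theorem of Bodlaender, Jansen and Kratsch [1]. Suppose the instances of an NP-hard problem carry a polynomial-time decidable equivalence relation with polynomially many classes among instances of size at most $N$. Suppose also that any $q$ equivalent instances of size at most $N$ can be combined in polynomial time into one instance of a parameterised problem such that:

* the output is a yes-instance exactly when some input is, and
* its parameter is polynomial in $N+\log q$.

Then the parameterised problem has no polynomial kernel unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$.

*Proof of Theorem 5.* Call Vertex Cover instances equivalent if they have the same $n,m,k$. Malformed inputs form one further class and are mapped to a fixed no-instance. Take $q$ equivalent instances. By repeating one, assume $q=2^h$ with $h\ge1$.

Section 2 turns them into instances $(G_a,s_a,t_a,p,K)$ for $a\in[q]$. These have the same $p\ge3$ and the same $K$, because the bars depend only on $n,m,k$. Each $G_a$ is connected, with $s_a$ in its leftmost column and $t_a$ in its rightmost column.

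Draw the graphs $G_a$ one above another. Make the $s_a$ the leaves of a complete binary tree on the left, with root $s$. Make the $t_a$ the leaves of its mirror image on the right, with root $t$. Replace each tree edge by a path of $K+1$ edges, called a *link*. A link is shared entirely or not at all. The resulting graph is planar and has maximum degree at most four. Ask for $p+h$ paths sharing at most
$$K'=2h(K+1)+K$$
edges. Call a root-to-leaf path in either tree a *branch*.

*Suppose $G_a$ has a solution.* Extend its $p$ paths along the branches to $s_a$ and $t_a$. For each of the $h$ subtrees hanging off the branch to $s_a$, choose a leaf $s_b$ and send one further path through $G_b$, using the branches to $s_b$ and $t_b$. Outside $G_a$, only the $2h$ links on the branches to $s_a$ and $t_a$ are shared. So the budget is met.

*Suppose the combined instance has a solution.* It shares at most $2h$ links. In either tree, take the maximal subtree of shared links containing the root, and let $c$ be its number of links.

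If this subtree reaches a leaf of the binary tree, then $c\ge h$. Otherwise, exactly $2(c+1)-c=c+2$ links leave it. They are unshared and separate $s$ from $t$, so $c+2\ge p+h$, and hence $c>h$.

It follows that in each tree the shared links form exactly one branch. Let the left branch end at $s_a$. At most $h$ paths leave this branch early, so at least $p$ follow it to $s_a$ and then cross $G_a$ to $t_a$. Inside $G_a$ they share at most $K'-2h(K+1)=K$ edges. Thus $G_a$ has a solution.

*The parameter.* Let $X_a$ consist of $V(G_a)$ and all vertices on the branches to $s_a$ and $t_a$. Its size is polynomial in $N+h$. Each $X_a$ is connected and contains $s$, so the diameter is at most $2\max_a|X_a|$. The sets $X_1,\dots,X_q$ cover every edge, and each vertex lies in a consecutive run of them. They therefore form a path decomposition, and the treewidth is less than $\max_a|X_a|$. The numbers $p+h$ and $K'$ are also polynomial in $N+h$, so the cross-composition theorem applies. ∎
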